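\documentclass[11pt]{article}
\usepackage{mathptmx}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\pf}{\noindent{\textsc{Proof.}\ }}
\newcommand{\pfend}{\hspace*{\fill}$\Box$\medskip}
\newcommand{\co}{\colon\thinspace}
\newcommand{\pair}[2]{\langle #1\,\vert\,#2\rangle}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\dg}{\mathscr{D}\!\mathscr{F}}
\renewcommand{\phi}{\varphi}
\renewcommand{\labelenumi}{{\rm (\roman{enumi})}}

\begin{document}

\title{\textbf{Flips and duality for triple vector bundles}\footnote{Mathematics
Subject Classification: 53D17 (primary), 20F55, 55R99 (secondary).}}
\author{Claude}
\date{Autonomous unpublished manuscript}
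\maketitle

\begin{abstract}
We give a short proof of the theorem of Gracia-Saz and Mackenzie that the three
dualizations of a triple vector bundle generate a group of order 96, a nonsplit
extension of $S_4$ by the Klein group. All the relations come from the signs of one
natural isomorphism, between a threefold dual and a flip. One example, on $\rr^3$,
shows that there are no further relations.
\end{abstract}

\section*{Introduction.}

A triple vector bundle has three vector bundle structures, and so three dualization
operations $X$, $Y$, $Z$. Their study was begun by Mackenzie \cite{M05}. Gracia-Saz and
Mackenzie \cite{GM09} treated them as functors, taken up to natural isomorphism, and
proved that the resulting group $\dg_3$ has order 96 and is a nonsplit extension of
$S_4$ by the Klein group. In this paper we give a simpler proof of that theorem,
including the $S_4$--module structure of the kernel and the isomorphism
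$\dg_3\cong(\zz_4\times\zz_4)\rtimes S_3$.

The proof in \cite{GM09} goes through the group of changes of decomposition, a
nonabelian group whose elements consist of seven tensors. It constructs an action of the
duality functors on this group, proves that the action detects natural isomorphism,
calculates the action of each generator, and composes the results along words supplied
by a presentation of $S_4$. The sequel \cite{GM12} carries the method over to $n$-fold
vector bundles, with the help of a description by graphs. These are the only earlier
proofs that we know.

None of those steps is used here. We work instead with isomorphisms which are allowed to
be $-\id$ on some of the building bundles. There is a natural isomorphism of this kind
between $XYX$ and the flip of the first two structures. The flip is symmetric in these
two structures, and this gives $XYX=YXY$. The flip also commutes with $Z$, so $(XYXZ)^2$
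is the identity up to signs, and this gives $(XYXZ)^4=1$. Evaluation at one point of one
example shows that the signs cannot be removed, so that $(XYXZ)^2\neq 1$. These three
facts determine the group.

For double vector bundles the isomorphism with the flip is known. It comes from the
duality between the two duals found by Mackenzie \cite{M99} and by Konieczna and
Urba\'nski \cite{KU}, and the identity \eqref{eq:three} by which we define it is theirs,
read in a triple vector bundle. It is used to obtain $XYX=YXY$ in \cite[\S3]{M05}, and
Meinrenken and Pike \cite[\S2]{MP} make systematic use of the sign on the core in the
double case. It is also recorded in \cite[\S1]{GM09}, but is not used there to calculate
the group. The step which we add is to dualize this isomorphism in the third direction
and compare the result with the original.

In \S\ref{sect:review} and \S\ref{sect:df} we recall the definitions needed to state the
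theorem. The proof occupies \S\ref{sect:flip}, which contains the geometry, and
\S\ref{sect:group}, which contains the algebra. It takes nothing from the papers above
beyond these definitions. All vector bundles are real, smooth and of finite rank.

\section{Review of triple vector bundles}
\label{sect:review}

Suppose given a vector bundle $E_I\to M$ for each nonempty $I\subseteq\{1,2,3\}$; we
write $12$ for $\{1,2\}$, and so on. Their fibre product $\overline E$ over $M$, with
elements $e=(e_I)$, has three vector bundle structures. The operations $+_i$ and
$\cdot_i$ of the $i$th structure act on the components $e_I$ with $i\in I$, and the
other components form the base point. This is the \emph{decomposed} triple vector bundle
with \emph{building bundles} $E_I$.

A \emph{triple vector bundle} is a cube of vector bundles which is isomorphic to one of
this form, an isomorphism being a diffeomorphism of total spaces which is a vector
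bundle isomorphism for each of the three structures. (The existence of such an
isomorphism is part of the definition in \cite{GM09}. By \cite{HJ} it is automatic when
the faces of the cube are double vector bundles.) We use the same letter $E$ for a
triple vector bundle and for its total space.

The building bundles are intrinsic: $E_I$ is the set of $e\in E$ such that, for all
$t\in\rr$, we have $t\cdot_j e=e$ for $j\notin I$ and $t\cdot_i e=t\cdot_k e$ for
$i,k\in I$. An isomorphism $\phi\co E\to F$ therefore restricts to vector bundle
isomorphisms $\phi_I\co E_I\to F_I$.

\begin{defin}
Let $E$ and $F$ have the same building bundles, and let $\mathcal S$ be a set of indices
$I$. An isomorphism $\phi\co E\to F$ \emph{reverses} $\mathcal S$ if $\phi_I=-\id$ for
$I\in\mathcal S$ and $\phi_I=\id$ for every other $I$. A \emph{statomorphism} is an
isomorphism with $\phi_I=\id$ for all $I$, and a \emph{decomposition} of $E$ is a
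statomorphism $E\to\overline E$.
\end{defin}

Write $X_1,X_2,X_3$, or $X,Y,Z$, for dualization of the three structures
\cite[\S7]{M05}. The $i$th structure of $E^{X_i}$ is the ordinary dual of the $i$th
structure of $E$. For $j\neq i$ its $j$th structure is determined by
$$
\pair{\xi+_j\xi'}{e+_je'}=\pair{\xi}{e}+\pair{\xi'}{e'},\qquad
\pair{t\cdot_j\xi}{t\cdot_je}=t\pair{\xi}{e}.
$$
For $I$ containing $i$, put $I'=\{i\}\cup(\{1,2,3\}\setminus I)$, so that each $j\neq i$
lies in exactly one of $I$ and $I'$. A decomposition of $E$ then gives a decomposition
of $E^{X_i}$, with building bundles and pairing
\begin{equation}
\label{eq:dual}
(E^{X_i})_I=\begin{cases}E_I & \text{if } i\notin I,\\
(E_{I'})^* & \text{if } i\in I,\end{cases}
\qquad\qquad
\pair{\xi}{e}=\sum_{I\ni i}\pair{\xi_I}{e_{I'}}.
\end{equation}
The pairing is defined when $\xi_I=e_I$ for all $I$ not containing $i$. The
identifications of building bundles in \eqref{eq:dual} do not depend on the
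decomposition: the first takes place in the common base of $E$ and $E^{X_i}$, and the
second is given by restricting the pairing. As usual, an ordinary vector bundle is
identified with its double dual.

\section{Duality functors}
\label{sect:df}

For any isomorphism $\phi\co E\to F$, let $\phi^{X_i}\co E^{X_i}\to F^{X_i}$ be its
inverse transpose for the $i$th structure. It has the same base map as $\phi$ and
satisfies $\pair{\phi^{X_i}\xi}{\phi e}=\pair{\xi}{e}$. This makes $X_i$ a functor on
triple vector bundles and their isomorphisms. By \eqref{eq:dual}, the restriction
$(\phi^{X_i})_I$ is $\phi_I$ if $i\notin I$, and is the inverse transpose of $\phi_{I'}$
if $i\in I$. In particular we have the following rule.

\begin{lem}
\label{lem:signs}
The functors $X,Y,Z$ preserve statomorphisms. If $\phi$ reverses $\mathcal S$, then
$\phi^Z$ reverses the set obtained from $\mathcal S$ by the interchanges
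$3\leftrightarrow123$ and $13\leftrightarrow23$.
\end{lem}

Each word $W$ in $X,Y,Z$ defines a functor, with $E^{WW'}=(E^W)^{W'}$. A family of
isomorphisms $s_E\co E^W\to E^{W'}$ is \emph{natural} if
$s_F\circ\phi^W=\phi^{W'}\circ s_E$ for every statomorphism $\phi\co E\to F$.

\begin{defin}[\cite{GM09}]
Two words $W,W'$ are \emph{equivalent} if there is a natural family of statomorphisms
$E^W\to E^{W'}$. The \emph{duality group} $\dg_3$ is the set of equivalence classes of
words, with concatenation as product.
\end{defin}

The product is well defined because words preserve statomorphisms. Evaluation is a
natural map $E\to E^{X_iX_i}$ which is the identity in any decomposition. It is
therefore a statomorphism, and we treat it as an identification. Thus $X^2=Y^2=Z^2=1$,
and $\dg_3$ is indeed a group.

Put $E_0=(E_{123})^*$. By \eqref{eq:dual}, $X_i$ permutes the bundles $E_0,E_1,E_2,E_3$
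by the transposition $(0\,i)$. These four bundles may have distinct ranks, so equivalent
words give the same permutation. We obtain a surjective homomorphism
$$
\pi\co\dg_3\to S_4,\qquad \pi(X_i)=(0\,i).
$$
In particular, the lengths of equivalent words have the same parity. It therefore makes
no difference to $\dg_3$ whether one uses inverse transposes, as here, or transposes, as
in \cite{GM09}.

\section{Flips of triple vector bundles}
\label{sect:flip}

The \emph{flip} $E^f$ is $E$ with its first and second structures interchanged. Its
building bundles are those of $E$ with the indices $1$ and $2$ interchanged. The dual of
the third structure does not depend on how the other two are numbered, so
$E^{fZ}=E^{Zf}$.

\begin{prop}
\label{prop:Q}
There is a natural isomorphism $Q_E\co E^f\to E^{XYX}$ which reverses $\{12,123\}$.
\end{prop}

\pf
Say that $e\in E$ and $e'\in E^{XYX}$ are related if they lie over the same point of
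$E_3$ and
\begin{equation}
\label{eq:three}
\pair{\xi}{e}-\pair{\eta}{\xi}+\pair{e'}{\eta}=0
\end{equation}
for all $\xi\in E^X$ and $\eta\in E^{XY}$ for which the three pairings are defined. We
show that this relation is the graph of the required isomorphism. Naturality is then
automatic, since for a statomorphism $\phi$ the maps $\phi,\phi^X,\phi^{XY},\phi^{XYX}$
preserve the three pairings and cover the identity of $E_3$.

Choose a decomposition of $E$, and group the components of an element as $(x;a,b,c)$,
where $x\in E_3$ and $a,b,c$ lie in
$$
A=E_1\oplus E_{13},\qquad B=E_2\oplus E_{23},\qquad C=E_{12}\oplus E_{123}.
$$
Write the summands of a dual in the opposite order, as in $A^*=E_{13}^*\oplus E_1^*$.
Then \eqref{eq:dual} says that the successive dualizations leave $E_3$ alone and act by
$$
(A,B,C)\overset{X}{\longmapsto}(C^*,B,A^*)\overset{Y}{\longmapsto}(C^*,A,B^*)
\overset{X}{\longmapsto}(B,A,C).
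$$
Let $e=(x;a,b,c)$ and $e'=(x;b',a',c')$. The pairings in \eqref{eq:three} are defined
precisely when $\xi=(x;\gamma,b,\alpha)$ and $\eta=(x;\gamma,a',\beta)$, with
$\alpha,\beta,\gamma$ arbitrary in the fibres of $A^*,B^*,C^*$. The left side of
\eqref{eq:three} is then
$$
\bigl(\alpha(a)+\gamma(c)\bigr)-\bigl(\alpha(a')+\beta(b)\bigr)
+\bigl(\beta(b')+\gamma(c')\bigr).
$$
This vanishes for all $\alpha,\beta,\gamma$ if and only if $e'=(x;b,a,-c)$. As an
element of $E^f$, the point $e$ has components $(x;b,a,c)$. So the relation is the graph
of the map which changes the signs of the components $12$ and $123$, and this is an
isomorphism of decomposed triple vector bundles.
\pfend

Interchanging the roles of $1$ and $2$ gives a natural isomorphism $E^f\to E^{YXY}$
which also reverses $\{12,123\}$. Its composite with $Q_E^{-1}$ is a natural
statomorphism $E^{XYX}\to E^{YXY}$. The same holds for each pair of structures, and so
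in $\dg_3$ we have
\begin{equation}
\label{eq:braid}
XYX=YXY,\qquad YZY=ZYZ,\qquad ZXZ=XZX.
\end{equation}

\begin{prop}
\label{prop:four}
The element $XYXZ$ has order $4$ in $\dg_3$.
\end{prop}

\pf
Write $R=XYX$ and $W=RZRZ$. Since $E^{ZfZ}=E^{fZZ}=E^f$, we have two natural
isomorphisms
$$
Q_E\co E^f\to E^R,\qquad (Q_{E^Z})^Z\co E^f\to E^{ZRZ}.
$$
The first reverses $\{12,123\}$ and, by Lemma \ref{lem:signs}, the second reverses
$\{12,3\}$. Together they give a natural isomorphism $E^R\to E^{ZRZ}$ reversing
$\{3,123\}$. Replacing $E$ by $E^R$ and using $E^{RR}=E$, we obtain a natural
isomorphism
\begin{equation}
\label{eq:s}
s_E\co E\to E^W\quad\text{which reverses }\{3,123\}.
\end{equation}
Now $s_{E^W}\circ s_E\co E\to E^{WW}$ is a natural statomorphism, and so $W^2=1$.

Suppose that $W=1$, so that there is a natural statomorphism $r_E\co E\to E^W$. Then
$u=r_E^{-1}\circ s_E$ is an automorphism of $E$ which reverses $\{3,123\}$ and commutes
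with every statomorphism $E\to E$. Take $E$ decomposed over a point, with
$E_1=E_3=E_{13}=\rr$ and the other building bundles zero, and take the statomorphism
$$
\phi(e_1,e_3,e_{13})=(e_1,\,e_3,\,e_{13}+e_1e_3).
$$
Let $p=(1,1,0)$. Since $u$ covers $\id$ on $E_1$ and $-\id$ on $E_3$, we have
$u(p)=(1,-1,k)$ for some $k\in\rr$. Further,
$\phi(p)=p+_3\bigl((1,0,0)+_1(0,0,1)\bigr)$, and $u$ fixes $(1,0,0)\in E_1$ and
$(0,0,1)\in E_{13}$. Hence
$$
u(\phi(p))=(1,-1,k+1),\qquad\text{whereas}\qquad \phi(u(p))=(1,-1,k-1).
$$
This contradiction shows that $W\neq1$.
\pfend

\begin{rem}
The example works over any nonempty base, with trivial line bundles. The obstruction in
it is of the same kind as that which separates $XYX$ from the flip for double vector
bundles in \cite[\S2]{GM09}.

The introduction of \cite{GM09} raises the question of the significance of the
nontrivial elements of $\ker\pi$. The isomorphism \eqref{eq:s} gives a concrete
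description: $E^{(XYXZ)^2}$ is $E$ itself, with the identifications of its building
bundles $E_3$ and $E_{123}$ changed in sign.
\end{rem}

\section{The group $\dg_3$}
\label{sect:group}

Three involutions satisfying \eqref{eq:braid} generate a quotient of the reflection
group of an equilateral triangle, that is, of the affine Weyl group of type $A_2$. It is
classical that this group is the semidirect product of a lattice of translations with
$S_3$; see \cite{CM}. We include the few lines of that calculation which we need. The
translations are
$$
t_1=YZYX,\qquad t_2=ZXZY,\qquad t_3=XYXZ.
$$
Each has order $4$ in $\dg_3$, by Proposition \ref{prop:four} and cyclic renumbering of
the structures. Let $H$ be the subgroup which they generate, and let $L$ be the subgroup
generated by $X$ and $Y$. Write
$$
V=\{1,\ (01)(23),\ (02)(13),\ (03)(12)\}\subseteq S_4.
$$

\begin{thm}
\label{thm:order}
We have $\dg_3=H\rtimes L$, where $H=\pi^{-1}(V)\cong\zz_4\times\zz_4$ and $L\cong S_3$.
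In particular, $\dg_3$ has order $96$.
\end{thm}

\pf
Using \eqref{eq:braid},
$$
t_3t_2=XYXZ\cdot ZXZY=XYZY=t_1^{-1},\qquad
t_3t_1=YXYZ\cdot ZYZX=YXZX=t_2^{-1}.
$$
So $t_1t_2=t_3^{-1}=t_2t_1$, and $(m,n)\mapsto t_1^mt_2^n$ is a surjective homomorphism
$\zz_4\times\zz_4\to H$. It sends the three elements of order $2$ to $t_1^2$, $t_2^2$
and $t_3^2$, none of which is $1$. It is therefore an isomorphism. Next,
\begin{equation}
\label{eq:conj}
Xt_3X=YXZX=t_2^{-1},\qquad Yt_3Y=XYZY=t_1^{-1},\qquad Zt_3Z=t_3^{-1}.
\end{equation}
These equations and their cyclic permutations show that $H$ is normal. Since
$Z=XYX\,t_3$, it follows that $\dg_3=HL$.

By \eqref{eq:braid}, every element of $L$ is one of $1,X,Y,XY,YX,XYX$, so $\pi$ maps $L$
isomorphically onto the group of permutations of $\{0,1,2\}$. The $\pi(t_i)$ are the
nontrivial elements of $V$, so $\pi(H)=V$. Since $V\cap\pi(L)=1$, we conclude that
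$H\cap L=1$ and $H=\pi^{-1}(V)$.
\pfend

\begin{thm}
\label{thm:ext}
Let $K_4$ be the kernel of $\pi$.
\begin{enumerate}
\item $K_4$ is the Klein group $\{1,\,(XYXZ)^2,\,(YZYX)^2,\,(ZXZY)^2\}$.
\item With $S_4$ acting on each by conjugation, $K_4$ and $V$ are isomorphic
$S_4$--modules.
\item The exact sequence $1\to K_4\to\dg_3\to S_4\to1$ does not split.
\end{enumerate}
\end{thm}

\pf
(i) By Theorem \ref{thm:order}, $K_4$ is the kernel of a surjection from
$H\cong\zz_4\times\zz_4$ to $V\cong\zz_2\times\zz_2$. It therefore consists of the four
squares $1,t_1^2,t_2^2,t_3^2$.

(ii) Squaring commutes with conjugation, and induces an isomorphism from $H/K_4\cong V$
to $K_4$.

(iii) Every preimage of the involution $(03)(12)$ lies in $H\setminus K_4$, and so has
order $4$.
\pfend

This completes the proof of the theorem of Gracia-Saz and Mackenzie. We end by noting
that two further results of \cite{GM09} can be read off.

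\begin{rem}
We have $(XYZ)^2=XYZY\cdot YXYZ=t_1^{-1}t_3$, and so $(XYZ)^4=t_2^2\neq1$. This is the
correction made in \cite{GM09} to the relation $(XYZ)^4=1$ of \cite{M05}.
\end{rem}

\begin{rem}
The list of normal subgroups, shown to be complete in \cite{GM09} by computer, follows
as well. Let $N\neq1$ be normal. If $N\cap H=1$ then $N$ centralizes $H$; as $V$ is its
own centralizer in $S_4$, this gives $N\subseteq\pi^{-1}(V)=H$, which is absurd. So $N$
contains one of the involutions $t_i^2$ of $H$, and by \eqref{eq:conj} it contains all
three. Thus $N$ is the preimage of a normal subgroup of $S_4$, and is one of $K_4$, $H$,
$\pi^{-1}(A_4)$ and $\dg_3$.
\end{rem}

\end{document}
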